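\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\pad}{P^{Ad}}
\newcommand{\spm}{\mathcal{S}^\bullet_P(M)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\xr}{\xrightarrow}

\begin{document}
\title{Orientations and Calabi-Yau structures on the string topology spectrum of a principal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohen and Klang showed that the string topology spectrum of a principal bundle $G\to P\to M$, with $G$ a compact Lie group and $M$ a closed manifold, is a twisted compact Calabi-Yau ring spectrum. We study when the twisting can be removed, allowing $M$ to be a Poincar\'e complex and $G$ a finite loop space. We construct a circle invariant trace on topological Hochschild homology. It gives a Calabi-Yau structure over every commutative ring spectrum $E$ that orients both $M$ and the adjoint spherical fibration over $BG$. We then prove the converse whenever $E$ is connective and $G$ is connected, and in several other cases. In particular, for connected $G$ the string topology spectrum is Calabi-Yau over the sphere exactly when $G$ is a torus and the Spivak fibration of $M$ is trivial. We also give a criterion for the existence of a Frobenius structure. Finally, two examples show that the converse is false without hypotheses.
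\end{abstract}

\tableofcontents

\section*{Introduction}

A compact Calabi-Yau algebra is a Frobenius algebra whose trace is cyclically invariant in a homotopy coherent sense. This invariance is what is needed to build a two dimensional topological field theory \cite{costello}, \cite{BSZ}. The purpose of this paper is to decide when the string topology of a principal bundle has such a trace.

Let $G\to P\to M$ be a principal bundle, and let $\pad\to M$ be the associated bundle of groups, formed using conjugation. The sections of its fiberwise suspension spectrum form the \emph{string topology spectrum} \cite{GS}, \cite{CJ},
$$
\spm=\Gamma_M(\Sigma^\infty_M(\pad_+)).
$$
Suppose that $M$ is a closed $n$-manifold and $G$ is a compact Lie group of dimension $d$. Extending work of Gruher \cite{gruher}, Cohen and Klang \cite[Theorem 3]{CK} proved that this ring spectrum is \emph{twisted} compact Calabi-Yau of dimension $n-d$. The twisting bimodule is a shift of its Spanier-Whitehead dual $(\pad)^{-T_{vert}}$. Their theorem also gives a Frobenius algebra in $E$-homology when $TM$ and the vertical tangent bundle $T_{vert}\to\pad$ are $E$-oriented.

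The twisted structure does not include circle invariance. That is part of a further structure, called an \emph{$E_*$-orientation} in \cite{CK}, which amounts to an untwisted Calabi-Yau structure on $\spm\wedge E$. It is constructed there for $G$ trivial.

Later work has treated the manifold and the group separately, or has used linear coefficients. For the manifold alone, field theories over commutative ring spectra are constructed in \cite{bianchi}; see also \cite{BSZ}, \cite{BZ}. For the group alone, the operations of Chataur and Menichi \cite{CM} are extended in \cite{HL}, and string products for $p$-compact groups are studied in \cite{GL}, in both cases over a field. Calabi-Yau structures on differential graded categories of local systems are constructed in \cite{BD}, and with coefficients in a Calabi-Yau category in \cite{BCS}. These works produce structure from orientations. Here we treat the manifold and the group together over a commutative ring spectrum, and we also ask which orientations are necessary.

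\medskip
For the rest of the paper $M$ is a connected finite Poincar\'e complex of dimension $n$, and $G$ is a \emph{finite loop space} of dimension $d$. This means that $G$ is a topological group, possibly disconnected, with the homotopy type of a finite complex whose top homology lies in degree $d$. Let $\omega_M$ be the Spivak fibration of $M$, with fiber $S^{-n}$. Let $\omega_G$ be the spherical fibration over $BG$ defined by the dualizing spectrum of $G$ \cite{klein}, \cite{rognes}, with fiber $S^d$. For manifolds and Lie groups, these are the spherical fibrations of $-TM$ and of the adjoint bundle $EG\times_G\mathfrak g$. The terms Frobenius, weakly Calabi-Yau and Calabi-Yau are recalled in Definition \ref{def}. In section 1 we prove the following.

\begin{theorem}\label{trace}
For every principal bundle $G\to P\to M$ there is a map
$$
\tr: THH(\spm)_{hS^1}\longrightarrow M^{\omega_M}\wedge BG^{\omega_G}
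$$
to the smash product of the two Thom spectra, with the following properties.
\begin{enumerate}
\item It is coherently invariant under the gauge group of $P$, acting by conjugation.
\item Let $E$ be any commutative ring spectrum. The composite of $\tr$ with $E$-Thom classes for $\omega_M$ and $\omega_G$ defines a Calabi-Yau structure of dimension $n-d$ on $\spm\wedge E$.
\end{enumerate}
\end{theorem}

Our main result, proved in section 2, is the converse. In its statement $\pi_1M$ acts on the homology of $G$ by the monodromy of $\pad$.

\begin{theorem}\label{main}
Let $E$ be a commutative ring spectrum, and assume one of the following.
\begin{enumerate}
\item[(a)] $E$ is connective, and $\pi_1M$ acts nilpotently on $H_*(G;\bz)$.
\item[(b)] $E$ is connective and $p$-complete, and $\pi_1M$ acts nilpotently on $H_*(G;\bF_p)$.
\item[(c)] $G$ is connected, $H_*(G;\bz)$ is torsion free, and $\omega_M$ is $(MU\wedge E)$-orientable.
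\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item $\spm\wedge E$ admits a Calabi-Yau structure of dimension $n-d$.
\item $\spm\wedge E$ is weakly Calabi-Yau of dimension $n-d$. That is, its twisting bimodule is trivial.
\item Both $\omega_M$ over $M$ and $\omega_G$ over $BG$ are $E$-orientable.
\end{enumerate}
\end{theorem}

\noindent{\bf Comments:}
\begin{enumerate}
\item The nilpotence in (a) is automatic if $G$ is connected or $M$ is simply connected. The nilpotence in (b) is automatic if $\pi_0G$ is a $p$-group. Case (c) covers every $E$, connective or not, when $M$ is stably almost complex or $E$-orientable and $G$ is $U(k)$, $SU(k)$ or $Sp(k)$.
\item Condition 3 does not involve $P$. The finite ring spectrum $\spm$ detects orientability over all of $BG$, although the classifying map of $P$ lands in a finite skeleton.
\end{enumerate}

The criterion for a Frobenius structure is different, and it does involve $P$. Let $f:M\to BG$ be the classifying map.

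\begin{theorem}\label{frob}
If $\omega_M\wedge f^*\omega_G$ is $E$-orientable, then $\spm\wedge E$ is Frobenius of dimension $n-d$. The converse holds under each of (a), (b) and (c). It also holds for every bundle $P$ if $E$ is connective and $\pi_0E=\bz$.
\end{theorem}

In the smooth setting the condition is that the single virtual bundle $TM-\ad P$ be orientable, where $\ad P=P\times_G\mathfrak g$. The hypothesis of \cite[Theorem 3]{CK} says that $TM$ and $\ad P$ are each orientable. So that hypothesis is more than is needed for a Frobenius structure. By the next theorem, proved in section 3, it is not enough for an $E_*$-orientation in the sense of \cite{CK}, even when $M$ is a point and $G=SU(2)$.

\begin{theorem}\label{sphere}
\begin{enumerate}
\item Let $G$ be a connected finite loop space. Then $\spm$ is Calabi-Yau over the sphere spectrum $\bs$ if and only if $\omega_M$ is trivial and $G$ is homotopy equivalent to a torus.
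\item Let $G$ be a compact Lie group. Assume that $\pi_0G$ is a $p$-group, or that $\pi_1M$ acts nilpotently on $H_*(G;\bz)$. Then $\spm$ is Calabi-Yau over $\bs$ if and only if $\omega_M$ is trivial and the identity component of $G$ is central.
\end{enumerate}
\end{theorem}

One would like Theorem \ref{main} to hold with no hypotheses. In section 4 we show that it does not. Neither the nilpotence nor the connectivity can be dropped from (a).

\begin{theorem}\label{counter}
In each of the following cases $\spm\wedge E$ is Calabi-Yau of dimension $n-d$, although $M$ is not $E$-orientable.
\begin{enumerate}
\item $M=\br P^2$, $G=O(2)$, $P$ is the orthonormal frame bundle, and $E=\bs[1/2]$. Here $\omega_G$ is not $E$-orientable either.
\item $M=SU(3)/SO(3)$, $G$ is trivial, and $E=KU$.
\end{enumerate}
\end{theorem}

We do not know whether torsion freeness is needed in (c), or whether part 2 of Theorem \ref{sphere} holds for every bundle with disconnected structure group.

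\medskip
Several of the ideas we use have earlier sources. The algebraic prototype of Theorem \ref{main} is the fact that a finite dimensional cocommutative Hopf algebra is symmetric exactly when it is unimodular \cite{OS}; see also \cite{BBG}. Our trace combines Klein's norm map \cite{klein} with the circle invariance of the trace on dualizable objects \cite{HSS}. Over a field, the existence of a Calabi-Yau structure is what \cite{BD} and \cite{BCS} lead one to expect. The unipotence arguments of section 2 are forms of Eilenberg-Moore convergence, in the spirit of \cite{dwyer} and \cite{MNN}.

\section{A circle invariant trace on the string topology spectrum}

In this section we realize $\spm$ as an endomorphism ring over $M\times BG$, identify its twisting bimodule, and prove Theorem \ref{trace}.

We work in $\infty$-categories, and ``commutative'' means $E_\infty$. A parameterized spectrum over a space $X$ is a functor from $X$ to spectra. We write $\wedge$ for the fiberwise smash product, $\bs_X$ for its unit, $F^\vee$ for the fiberwise dual, and $\Hom$ for the spectrum of maps. We abbreviate $F\wedge E$ to $F_E$, and write $E_X$ for $\bs_X\wedge E$. An object $F$ is dualizable if its fibers are finite spectra. It is \emph{compact} if $\Hom(F,-)$ preserves colimits. The smash product of a compact object with a dualizable one is compact.

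Pullback $g^*$ along a map of spaces has a left adjoint $g_!$, which satisfies the projection formula. For $r:X\to *$, the spectrum $r_!F$ is the colimit of $F$, and the spectrum of sections $\Gamma_X(F)$ is its limit. An $E$-orientation of a spherical fibration $\xi$ with fiber $S^j$ is an equivalence $\xi_E\simeq\Sigma^jE_X$ of parameterized $E$-modules. This is the same as a Thom class $X^\xi=r_!\xi\to\Sigma^jE$.

\begin{definition}\label{def}
Let $B$ be an $E$-algebra that is perfect as an $E$-module, and put $B^*=\Hom_E(B,E)$.
\begin{enumerate}
\item $B$ is {\bf Frobenius} of dimension $m$ if $B\simeq\Sigma^{-m}B^*$ as right $B$-modules.
\item $B$ is {\bf weakly Calabi-Yau} of dimension $m$ if $B\simeq\Sigma^{-m}B^*$ as modules over $B\wedge_EB^{op}$.
\item A {\bf Calabi-Yau structure} of dimension $m$ is an $E$-linear map $THH^E(B)_{hS^1}\to\Sigma^{-m}E$ for which the pairing
$$
B\wedge_EB\to B\to THH^E(B)_{hS^1}\to\Sigma^{-m}E
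$$
is nondegenerate.
\end{enumerate}
\end{definition}

Maps $THH^E(B)\to\Sigma^{-m}E$ correspond to bimodule maps $B\to\Sigma^{-m}B^*$, so each condition implies the previous one. If $B=R_E$ for a finite ring spectrum $R$, then $THH^E(B)=THH(R)\wedge E$. In this case a Calabi-Yau structure amounts to an $E_*$-orientation, in the sense of \cite{CK}, of the twisted structure with bimodule $\Sigma^{-m}R^\vee$.

\medskip
The dualizing object of a space $X$ is defined by $\omega_X(x)=\Gamma_X(x_!\bs)$. Put $\Gamma_X^c(F)=r_!(\omega_X\wedge F)$, and note that this functor preserves colimits. We use three known facts.
\begin{itemize}
\item There is a natural norm map $\Gamma^c_X(F)\to\Gamma_X(F)$, which is an equivalence when $F$ is compact \cite{klein}, \cite[Theorem I.4.1]{NS}.
\item For $X=M$ the dualizing object is the Spivak fibration \cite{klein}.
\item For $X=BG$ it is a spherical fibration $\omega_G$, with fiber $\Sigma^\infty(G_+)^{hG}\simeq S^d$. There is an equivalence
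\begin{equation}\label{rognes}
G^\vee\wedge S^d\simeq\Sigma^\infty(G_+),
\end{equation}
equivariant for translation on $G^\vee$ and $G$ and the trivial action on $S^d$ \cite[Theorems 3.1.4 and 3.3.4]{rognes}. For a Lie group, $\omega_G$ comes from the adjoint representation \cite{klein}.
\end{itemize}

The following notation is fixed from now on:
$$
m=n-d,\qquad Y=M\times BG,\qquad \gamma=(\mathrm{id},f):M\to Y,\qquad V=\gamma_!\bs_M,\qquad R=\spm.
$$
Since $M$ is finite, the external product $\Gamma_M(F)\wedge\Gamma_{BG}(F')\to\Gamma_Y(F\boxtimes F')$ is an equivalence whenever $\Gamma_M(F)$ is a finite spectrum. Taking $F=x_!\bs$ and $F'=b_!\bs$ gives $\omega_Y\simeq\omega_M\boxtimes\omega_G$. Put
$$
\cl=\Sigma^{-m}\omega_Y^{-1}.
$$
This is a spherical fibration with fiber $S^0$. It is $E$-orientable if and only if both $\omega_M$ and $\omega_G$ are, as one sees by restricting to the two factors of $Y$.

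The last assertion of the next lemma goes back to Cohen and Jones \cite{CJ}.

\begin{lemma}\label{V}
The object $V$ is compact and dualizable, $\gamma^*V\simeq\Sigma^\infty_M(\pad_+)$, and $\End(V)\simeq R$ as ring spectra.
\end{lemma}

\begin{proof}
We have $\Hom(V,-)=\Gamma_M\circ\gamma^*$, which preserves colimits because $M$ is finite. The fiber of $\gamma$ over $(x,b)$ is the space of paths in $BG$ between $b$ and $f(x)$. Hence the fibers of $V$ are equivalent to $\Sigma^\infty(G_+)$, and $\gamma^*V$ is the fiberwise suspension spectrum of $f^*LBG\simeq\pad$.

Now regard a spectrum over $Y$ as a family of right $\Sigma^\infty(G_+)$-modules over $M$. Then $V$ is the family $x\mapsto\Sigma^\infty((P_x)_+)$ of free modules of rank one. The action of $\pad$ on $P$ identifies its fiberwise endomorphism ring with $\Sigma^\infty_M(\pad_+)$. Taking sections gives $\End(V)\simeq R$.
\end{proof}

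Note that $R$ is a finite spectrum, being a finite limit of finite spectra. Let $Q=\Sigma^{-m}R^\vee$ be its twisting bimodule.

\begin{proposition}\label{serre}
There is an equivalence of $R$-bimodules $Q\simeq\Hom(V,\cl\wedge V)$.
\end{proposition}

\begin{proof}
If $F$ and $F'$ are compact and dualizable, then $F^\vee\wedge F'$ is compact. The norm map gives equivalences
$$
\Hom(F,F')^\vee\simeq\bigl(r_!(\omega_Y\wedge F^\vee\wedge F')\bigr)^\vee\simeq\Hom(\omega_Y\wedge F^\vee\wedge F',\bs_Y)\simeq\Hom(F',\omega_Y^{-1}\wedge F).
$$
These are natural equivalences of functors that are exact in each variable. For $F=F'=V$ they are therefore equivalences of $\End(V)$-bimodules.
\end{proof}

Let $A=V\wedge V^\vee$ be the fiberwise endomorphism ring of $V$ over $Y$, so that $R=\Gamma_Y(A)$. Write $B^{cy}_\bullet(A)$ for its fiberwise cyclic bar construction, and $THH_Y(A)$ for the realization.

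\begin{lemma}\label{fiberwise}
There is an $S^1$-equivariant equivalence $\tau:THH_Y(A)\to\bs_Y$, with the trivial action on the target, whose restriction to $A$ is the evaluation map. It is natural for automorphisms of $V$.
\end{lemma}

\begin{proof}
Let $X$ be the $\infty$-groupoid of finite spectra that have $\bs$ as a retract. The object $V$ is pulled back from the tautological object $U$ over $X$. It is enough to construct $\tau$ for $A'=U\wedge U^\vee$, and this also gives the naturality.

Recall that $THH$ is a functor from small stable $\infty$-categories to spectra with $S^1$-action, and that $THH(\Perf(B))\simeq THH(B)$ naturally in the ring spectrum $B$ \cite{BM}, \cite{BGT}. The functors
$$
-\wedge_{A'_x}U_x:\Perf(A'_x)\to\Perf(\bs)
$$
are natural in $x\in X$. They are fully faithful, and they are equivalences because $\bs$ is a retract of $U_x$. Since $THH(\bs)=\bs$ has the trivial action, we obtain an equivariant equivalence $\tau_0:THH_X(A')\to\bs_X$.

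Forgetting the action, we have $THH_X(A')\simeq U^\vee\wedge_{A'}U$. The evaluation map $e$ from this object to $\bs_X$ is also an equivalence, as it is the counit of the equivalences above. The automorphism $a=e\tau_0^{-1}$ of $\bs_X$ is equivariant for the trivial action. Take $\tau=a\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
The ring map $r^*R\to A$ induces a map of cyclic spectra $B^{cy}_\bullet(R)\to\Gamma_Y(B^{cy}_\bullet(A))$. Each $B^{cy}_j(A)=A^{\wedge(j+1)}$ is compact, since it is the smash product of $V$ with a dualizable object. So the norm map
$$
\Gamma^c_Y(B^{cy}_\bullet(A))\to\Gamma_Y(B^{cy}_\bullet(A))
$$
is an equivalence of cyclic spectra. Invert it, take realizations, and use that $\Gamma^c_Y$ preserves colimits. The result is an $S^1$-equivariant map
$$
THH(R)\longrightarrow\Gamma_Y^c(THH_Y(A))\xr{\ \tau\ }\Gamma^c_Y(\bs_Y)=M^{\omega_M}\wedge BG^{\omega_G}.
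$$
The action on the target is trivial, so this defines $\tr$. Every step is natural for automorphisms of $V$, and the target does not depend on $V$. The gauge group acts on $V$, inducing conjugation on $R$. This proves part 1.

For part 2, let $\theta:r_!\omega_Y\to\Sigma^{-m}E$ be the product of the two Thom classes. It corresponds to a section $s:\bs_Y\to\cl_E$ whose $E$-linear extension is an equivalence. The norm map $\Gamma_Y^c(A)\to\Gamma_Y(A)=R$ commutes with left multiplication by $R$, by its naturality for the map $r^*R\wedge A\to A$. The pairing defined by $\theta\circ\tr$ is therefore
$$
R\wedge\Gamma_Y^c(A)=\Gamma_Y^c(r^*R\wedge A)\to\Gamma_Y^c(A\wedge A)\xr{\ \kappa\ }\Gamma_Y^c(\bs_Y)\xr{\ \theta\ }\Sigma^{-m}E,
$$
where $\kappa$ is multiplication followed by evaluation. Its adjoint is a map
$$
\Gamma_Y(A)\to\Hom(r_!(\omega_Y\wedge A),\Sigma^{-m}E)\simeq\Gamma_Y(A^\vee\wedge\cl_E),
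$$
induced by the smash product of $s$ with the adjoint $A\to A^\vee$ of $\kappa$. The latter is the usual self duality of $V\wedge V^\vee$. So the $E$-linear extension $A_E\to A^\vee\wedge\cl_E$ is an equivalence. Finally $\Gamma_Y(A_E)=\Hom(V,V_E)\simeq R_E$, because $V$ is compact. Hence the pairing on $R_E$ is nondegenerate.
\end{proof}

\section{Unipotence and the necessity of orientations}

In this section we prove Theorems \ref{main} and \ref{frob}. By Proposition \ref{serre}, a trivialization of $Q_E$ gives an $R$-linear map $V_E\to\cl\wedge V_E$. We first show that this map is an equivalence. We then recover the constant object on $Y$ from the $R$-module $V$, and obtain a trivialization of $\cl_E$.

\begin{definition}
Let $K$ be a commutative ring spectrum. A parameterized $K$-module over $M$ is {\bf unipotent} if it lies in the localizing subcategory generated by $K_M$.
\end{definition}

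Constant modules are unipotent, and unipotent modules are closed under $\wedge_K$. If $F$ is unipotent and $\Gamma_M(F)=0$, then $\Hom_K(F,F)=0$, so $F=0$. An $H\bz$-module or $H\bF_p$-module is unipotent if its fibers have finitely many nonzero homotopy groups and $\pi_1M$ acts nilpotently on each. Indeed its Postnikov filtration then has a finite refinement with constant quotients.

For other coefficients we use the nilpotence theorem \cite[Theorem 1]{DHS}. For any ring spectrum $B$, it says that the kernel of $\pi_*B\to MU_*B$ consists of nilpotent elements. In particular $MU\wedge B=0$ implies $B=0$.

\begin{lemma}\label{MU}
Let $F$ be a parameterized $E$-module over $M$ with perfect fibers. If the $E$-module $MU\wedge F$ is unipotent, then so is $F$.
\end{lemma}

\begin{proof}
Let $\ell$ be the Bousfield localization whose kernel consists of the unipotent modules. It preserves colimits, because $E_M$ is compact. The module $F$ is dualizable, so it too is compact. Consider the ring spectrum
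$$
B=\Hom_E(\ell F,\ell F)\simeq\Hom_E(F,\ell F).
$$
We have $MU\wedge B\simeq\Hom_E(F,\ell(MU\wedge F))=0$. Hence $B=0$, and so $\ell F=0$.
\end{proof}

For a class $x$ in a cohomology theory of $BG$, define a class $\delta x$ on $LBG$ as follows. The pullback of $x$ along the evaluation $S^1\times LBG\to BG$ is $1\times x+\iota\times\delta x$, where $\iota$ is the fundamental class of the circle. The restriction of $\delta x$ to $G\simeq\Omega BG$ is the cohomology suspension of $x$.

\begin{lemma}\label{casec}
Under hypothesis (c), the $E$-modules $\gamma^*V_E$ and $\gamma^*(\cl\wedge V_E)$ are unipotent.
\end{lemma}

\begin{proof}
By Borel's theorem \cite{borel}, $H^*(BG;\bz)$ is polynomial on classes of even degree, and $H^*(G;\bz)$ is exterior on their suspensions. The Atiyah-Hirzebruch spectral sequence of $BG$ collapses, so these classes lift to $x_i\in MU^*(BG)$. The square free monomials in the $\delta x_i$, pulled back to $\pad$, define a map from $MU\wedge\gamma^*V$ to a finite wedge of suspensions of $MU_M$. On fibers this is a map of bounded below $MU$-modules that becomes an equivalence after applying $H\bz\wedge_{MU}-$. It is therefore an equivalence, and $MU\wedge\gamma^*V$ is constant.

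The integral cohomology of $BG^{\omega_G}$ lies in degrees of a single parity, so $\omega_G$ is $MU$-orientable. Together with (c), this shows that $\cl$ is $(MU\wedge E)$-orientable. Both modules in the statement thus become constant after smashing with $MU$. Now apply Lemma \ref{MU}.
\end{proof}

\begin{proposition}\label{invert}
Assume (a), (b) or (c), or assume that $E$ is connective with $\pi_0E=\bz$. Let $\phi:V_E\to\cl\wedge V_E$ be an $E$-linear map such that $\Hom(V,\phi):R_E\to Q_E$ is an equivalence. Then $\phi$ is an equivalence.
\end{proposition}

\begin{proof}
The cofiber $F$ of $\phi$ satisfies $\Gamma_M(\gamma^*F)=0$. In case (c) the module $\gamma^*F$ is unipotent by Lemma \ref{casec}, so it is zero. As $Y$ is connected, $F=0$.

In the remaining cases $E$ is connective. For a commutative $\pi_0E$-algebra $k$, let a subscript $k$ denote base change along $E\to Hk$. Since $V$ is compact, $\Hom(V,\phi_k)$ is an equivalence. The fibers of $F$ are perfect, and the lowest homotopy group of a nonzero perfect $E$-module is finitely generated over $\pi_0E$. By Nakayama's lemma it suffices to show that $\phi_k$ is an equivalence whenever $k$ is the residue field of a maximal ideal.

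Let $w:\pi_1M\to\{\pm1\}$ be the orientation character of $\gamma^*\cl$, so that $\gamma^*\cl\wedge Hk$ is the local system $k^w$. Suppose that $k^w$ is trivial. The projection formula gives $\cl\wedge V_k\simeq\gamma_!(k^w)\simeq V_k$. Then $\phi_k$ is an element of $\pi_0\End_k(V_k)$ by which left multiplication is bijective, so it is invertible. It remains to show that $k^w$ is trivial.

Suppose (a) or (b) holds. In case (b) every element $1-px$ of $\pi_0E$ is a unit, so $k$ has characteristic $p$. In both cases, then, $\pi_1M$ acts nilpotently on $H_d(G;k)$. By (\ref{rognes}) this is the top nonzero homology group of $G$. Applying $\pi_d$ to $R_k\simeq Q_k$ gives
$$
H_d(G;k)^{\pi_1M}\cong(H_d(G;k)\otimes k^w)^{\pi_1M}.
$$
The left side is nonzero. All composition factors of $H_d(G;k)\otimes k^w$ are isomorphic to $k^w$, so $k^w$ must be trivial.

Suppose finally that $\pi_0E=\bz$. The system $\bF_2^w$ is trivial, so $\phi_{\bF_2}$ is an equivalence. Let $q:Y\to M$ be the projection. Since $q\gamma=\mathrm{id}$, we have
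\begin{equation}\label{push}
q_!V\simeq\bs_M,\qquad q_!(\cl\wedge V)\simeq q_!\gamma_!\gamma^*\cl\simeq\gamma^*\cl.
\end{equation}
Thus $q_!\phi_\bz$ is a map of local systems $\bz\to\bz^w$ that is nonzero modulo $2$. This forces $w$ to be trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
The orientability condition in the theorem says that $\gamma^*\cl_E\simeq E_M$. If it holds, applying $\gamma_!$ gives $\cl\wedge V_E\simeq V_E$. By Proposition \ref{serre}, $Q_E\simeq R_E$ as right modules.

Conversely, an equivalence of right modules $R_E\to Q_E=\Hom_E(V_E,\cl\wedge V_E)$ is given by composition with the image $\phi$ of $1$. By Proposition \ref{invert}, $\phi$ is an equivalence. By (\ref{push}), $q_!\phi$ is an equivalence $E_M\to\gamma^*\cl_E$.
\end{proof}

To pass from $M$ to all of $Y$ we use the left module structure as well. The spectrum $N=\Hom(V,\bs_Y)$ is a right $R$-module. Consider the evaluation map
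$$
\epsilon:C=N\wedge_RV\longrightarrow\bs_Y.
$$

\begin{lemma}\label{generate}
Let $K$ be a commutative ring spectrum such that $\gamma^*V_K$ is unipotent. Then $\epsilon\wedge K$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the class of spectra $F$ over $Y$ for which $\Hom(V,F)\wedge_RV\to F$ is an equivalence. The source preserves colimits in $F$, because $V$ is compact. So $\mathcal C$ is a localizing subcategory, and the lemma asserts that $K_Y\in\mathcal C$.

The class $\mathcal C$ contains $V$, and hence $V_K=\gamma_!K_M$. It therefore contains $\gamma_!U$ for every unipotent $K$-module $U$. By the projection formula it contains
$$
V^{\wedge(j+1)}\wedge K\simeq\gamma_!\bigl((\gamma^*V)^{\wedge j}\wedge K\bigr)\qquad\text{for all }j\geq0.
$$
The fibers of $\gamma$ are nonempty, so its \v Cech nerve has realization $Y$. Taking fiberwise suspension spectra exhibits $\bs_Y$ as the realization of a simplicial object with terms $V^{\wedge(j+1)}$. Hence $K_Y\in\mathcal C$.
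\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition 3 implies condition 1 by Theorem \ref{trace}, and 1 implies 2. Assume 2. By Proposition \ref{serre} there is an equivalence of bimodules
$$
\Phi:R_E\to\Hom_E(V_E,\cl\wedge V_E).
$$
Its adjoint is a map of parameterized left $R_E$-modules
$$
\phi:V_E=R_E\wedge_{R_E}V_E\to\cl\wedge V_E,
$$
and $\Phi$ is composition with $\phi$. By Proposition \ref{invert}, $\phi$ is an equivalence. Applying $N\wedge_R-$ gives an equivalence of parameterized $E$-modules
$$
\psi:C_E\xr{\ \simeq\ }\cl\wedge C_E.
$$
In case (c), Lemmas \ref{casec} and \ref{generate} give $C_E\simeq E_Y$. So $\psi$ is an $E$-orientation of $\cl$.

In cases (a) and (b), put $\Lambda=\bz$ and $\Lambda=\bF_p$ respectively. The fibers of $\gamma^*V\wedge H\Lambda$ have homotopy groups $H_*(G;\Lambda)$, so this module is unipotent. By Lemma \ref{generate}, the cofiber $Z$ of $\epsilon$ has $H\Lambda$-acyclic fibers. On the other hand $E$ is $H\Lambda$-local: a connective spectrum is $H\bz$-local, and a connective $p$-complete spectrum is $H\bF_p$-local \cite{bousfield}. Therefore
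$$
\Hom_E(Z_E,\cl_E)=\lim_{y\in Y}\Hom(Z_y,\cl_y\wedge E)=0.
$$
It follows that there is an $E$-linear map $u:E_Y\to\cl_E$ with
$$
u\circ\epsilon_E\simeq(\cl\wedge\epsilon_E)\circ\psi.
$$
The other three maps in this formula are fiberwise $H\Lambda$-equivalences, so $u$ is one too. The fibers of its source and target are $H\Lambda$-local, so $u$ is an equivalence. In every case $\cl$ is $E$-orientable, which is condition 3.
\end{proof}

\section{Calabi-Yau structures over the sphere spectrum}

To deduce Theorem \ref{sphere} we need to know when $\omega_G$ is trivial. We use Steenrod operations for connected finite loop spaces, and Adams operations for Lie groups.

\begin{proposition}\label{torus}
Let $G$ be a connected finite loop space. If $\omega_G$ is trivial, then $G$ is homotopy equivalent to a torus.
\end{proposition}

\begin{proof}
The algebra $H^*(G;\mathbb Q)$ is exterior on classes of degrees $2e_1-1,\dots,2e_l-1$, whose sum is $d$. Choose an odd prime $p$ that divides no $e_i$ and for which $H_*(G;\bz)$ has no $p$-torsion. We use $\bF_p$ coefficients, and write $\cp$ for the total Steenrod power. By \cite{borel}, $H^*(BG)=\bF_p[x_1,\dots,x_l]$ with $|x_i|=2e_i$, and the class $z=\delta x_1\cdots\delta x_l\in H^d(LBG)$ restricts to a generator of $H^d(G)$. The operator $\delta$ is a derivation that commutes with $\cp$. Hence
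$$
\cp z=Dz,\qquad\text{where }D=\det\bigl(\partial(\cp x_i)/\partial x_j\bigr).
$$

Evaluating sections of $b_!\bs$ at $b$ gives a map $\sigma:\omega_G\to\Sigma^\infty_{BG}(LBG_+)$ over $BG$. On fibers it is the map $\Sigma^\infty(G_+)^{hG}\to\Sigma^\infty(G_+)$, which (\ref{rognes}) identifies with the unit $S^d\to G^\vee\wedge S^d$. So it is an isomorphism on $H_d$. If $\omega_G$ is trivial, $\sigma$ induces an $H^*(BG)$-linear map $\sigma^*:H^*(LBG)\to H^{*-d}(BG)$ that commutes with $\cp$. The class $c=\sigma^*z$ is a nonzero scalar, and $c=\cp c=\sigma^*(Dz)=Dc$. Thus $D=1$.

By Adams and Wilkerson \cite{AW}, an unstable polynomial algebra on generators of even degrees prime to $p$ is a ring of invariants. That is, $H^*(BG)\cong\bF_p[t_1,\dots,t_l]^W$ as algebras over the Steenrod algebra, where $|t_j|=2$ and $W$ is finite. The extension of fraction fields is Galois, hence separable, so $J=\det(\partial x_i/\partial t_j)$ is nonzero. Since $\cp t_j=t_j+t_j^p$, the operators $\partial/\partial t_j$ commute with $\cp$. The chain rule now gives $\cp J=DJ=J$. The top component of $\cp J$ is $J^p$, so $J$ has degree zero. This means that every $e_i$ equals $1$, and $d=l$.

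A basis of $H^1(G;\bz)$ gives a map $G\to T^l$. It has a section up to homotopy, obtained by multiplying loops. Hence $G\simeq T^l\times G'$, where the homotopy fiber $G'$ is a connected $H$-space. The integral homology of $G$ vanishes above degree $l$, so $G'$ is acyclic and therefore contractible.
\end{proof}

\begin{lemma}\label{cyclic}
Let $U$ be a real representation of a finite cyclic $p$-group $H$. If the associated spherical fibration over $BH$ is orientable for the $p$-complete sphere $\bs_p$, then $U$ is a trivial representation.
\end{lemma}

\begin{proof}
Suppose not. After removing the fixed summand and doubling, we may assume that $U$ is complex of dimension $j>0$ and that $U^H=0$. Restrict an $\bs_p$-Thom class to the zero section, and let $x\in KU_p^{2j}(BH)$ be its image in $p$-complete $K$-theory. The stable Adams operations $\psi^k$, for $k$ prime to $p$, fix $x$.

Any two $K$-theory Thom classes differ by a unit. So $x=\beta^{-j}y$, where $\beta$ is the Bott class and $y$ is a unit multiple of the Euler class $\lambda_{-1}(U)$. By Atiyah's theorem \cite{atiyah}, $KU_p^0(BH)$ is the representation ring of $H$ tensored with $\bz_p$, and so it is torsion free. The character of $\lambda_{-1}(U)$ is nonzero at a generator of $H$, so $y\neq0$. For $k=1+|H|$ the operation $\psi^k$ is the identity on this ring. Then $\psi^kx=k^{-j}x\neq x$, a contradiction.
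\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
The conditions are sufficient by Theorem \ref{trace}, since they make the adjoint representation trivial. (If $G\simeq T^l$, then $BG\simeq BT^l$.) Conversely, suppose that $R$ is Calabi-Yau. The lowest and highest nonzero degrees of $H_*(R;\bF_2)\cong H_{*+n}(\pad;\bF_2)$ are $-n$ and $d$, so the dimension must be $n-d$. Part 1 now follows from Theorem \ref{main}(a) and Proposition \ref{torus}.

For part 2, let $G_1$ be the kernel of the adjoint representation. The identity component $G_0$ is central exactly when $G_1=G$. In the nilpotent case, Theorem \ref{main}(a) and Lemma \ref{cyclic} show that $G_1$ contains every element of prime power order. It then contains every element of finite order. These are dense, so $G_1=G$.

If $\pi_0G$ is a $p$-group, apply Theorem \ref{main}(b) to $R\wedge\bs_p$. By Lemma \ref{cyclic}, $G_1$ contains every element of $p$-power order. Being closed, it contains every torus, and hence $G_0$. Each component of $G$ contains an element of finite order, whose $p$-primary part lies in the same component. Again $G_1=G$.

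In both cases $\omega_G$ is trivial. Theorem \ref{frob} with $E=\bs$ then shows that $\omega_M$ is trivial.
\end{proof}

\medskip
\noindent{\bf Example 1.} Let $G$ be a connected compact Lie group and $M$ a closed manifold. By Theorem \ref{main}(a), $R\wedge H\bz$ is Calabi-Yau of dimension $n-d$ if and only if $M$ is orientable. A vector bundle is $ko$-orientable exactly when it is spin. So $R\wedge ko$ is Calabi-Yau of dimension $n-d$ if and only if $M$ is spin and the adjoint representation lifts to $Spin(\mathfrak g)$.

\medskip
\noindent{\bf Example 2.} Let $P_k\to S^4$ be the $SU(2)$-bundle with second Chern class $k$, whose gauge symmetry is studied in \cite{CK}. Since $p_1(\ad P_k)=-4k$, the stable class of $\ad P_k$ is $2k$ times a generator of $\pi_4BO\cong\bz$. The $J$-homomorphism maps this group onto $\pi_3\bs\cong\bz/24$. By Theorem \ref{frob}, the string topology spectrum of $P_k$ is Frobenius of dimension $1$ over $\bs$ if and only if $12$ divides $k$. It is never Calabi-Yau over $\bs$, and it is always Calabi-Yau over $ko$.

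\section{Calabi-Yau structures without orientations}

We end with the proof of Theorem \ref{counter}. In both examples the ring spectrum is too small to detect the obstruction to orientability.

\begin{lemma}\label{ranktwo}
Let $B$ be a commutative $E$-algebra that is free as an $E$-module on $1$ and a class $x$ of degree $-m$. Then $B$ is Calabi-Yau of dimension $m$.
\end{lemma}

\begin{proof}
Let $\lambda:B\to\Sigma^{-m}E$ be the coefficient of $x$. We have $\lambda(1\cdot1)=0$ and $\lambda(1\cdot x)=\lambda(x\cdot1)=1$, so the associated pairing is nondegenerate. In commutative $E$-algebras, $THH^E(B)$ is the tensor $S^1\otimes B$ \cite{MSV}. Collapsing $S^1$ to a point gives an $S^1$-invariant retraction $THH^E(B)\to B$. Its composite with $\lambda$ is a Calabi-Yau structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
In part 1 we have $m=1$. Let $w$ be the orientation character of $\br P^2$. The bundle $\pad$ is the disjoint union of the bundle $P_0$ of rotations of the tangent planes and the bundle $P_1$ of reflections. Accordingly $R=R_0\vee R_1$, where $R_i=P_i^{-TM}$.

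A reflection is determined by its axis, so $P_1$ is the manifold of complete flags in $\br^3$. This is the quotient of $S^3$ by the quaternion group $Q_8$. That group acts trivially on $H_*(S^3)$. The character $w$ is nontrivial on it, because $P_1\to M$ has connected fibers. Thus
$$
H_*(P_1;\bz[1/2]^w)=\bigl(H_*(S^3)\otimes\bz[1/2]^w\bigr)_{Q_8}=0.
$$
Hence $R_1\wedge E=0$, and the ring map $R_0\wedge E\to R_E$ is an equivalence.

The ring $R_0$ is commutative, because $P_0$ is a bundle of abelian groups. The identity section splits $R_0$ as $M^\vee\vee\Gamma_M(S^{\det TM})$. With $\bz[1/2]$ coefficients, the two summands have homology
$$
H^{-*}(\br P^2;\bz[1/2])\qquad\text{and}\qquad H^{1-*}(\br P^2;\bz[1/2]^w).
$$
These are free of rank one, in degrees $0$ and $-1$ respectively. So $R_0\wedge E$ is free on $1$ and a class of degree $-1$, and Lemma \ref{ranktwo} applies. Neither $\br P^2$ nor the adjoint bundle over $BO(2)$ is orientable over $\bz[1/2]$.

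\medskip
In part 2 we have $m=5$ and $R=M^\vee$. The Wu manifold $M=SU(3)/SO(3)$ is simply connected, with $H_2(M;\bz)=\bz/2$ and $w_2\neq0$. Its nonzero reduced integral cohomology groups are $H^3=\bz/2$ and $H^5=\bz$. The class $w_2$ has no integral lift, so $W_3\neq0$ and $M$ is not $KU$-orientable.

The Atiyah-Hirzebruch spectral sequence shows that $\widetilde K^0(M)=0$, and that $K^1(M)$ has rank one and no odd torsion. The reduced mod $2$ cohomology of $M$ has basis $w_2$, $w_3=Sq^1w_2$ and $w_2w_3$. In the spectral sequence for $K$-theory with $\bz/2$ coefficients, $d_3=Sq^1Sq^2+Sq^2Sq^1$. Since $H^4(M;\bF_2)=0$, Wu's formula gives
$$
d_3w_2=Sq^2w_3=w_2w_3\neq0.
$$
So $K^1(M;\bz/2)$ has order at most $2$. It contains $K^1(M)/2$, and therefore $K^1(M)\cong\bz$. By Bott periodicity, the commutative algebra $M^\vee\wedge KU$ is free on $1$ and a class of degree $-5$. Lemma \ref{ranktwo} completes the proof.
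\end{proof}

\end{document}
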